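\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sect}{\operatorname{Sect}}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the Heintze-Karcher type inequality of Qiu and Xia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Heintze-Karcher type inequality of Qiu and Xia for manifolds with mean convex boundary and sectional curvature at least $-1$, together with its equality case. No Reilly type formula is used: the inequality says that one explicit vector field has nonnegative flux. The argument takes the cut locus into account. It applies to every positive weight $V$ with $\n^2V\le Vg$ when the Ricci curvature is at least $-(n-1)$.
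\end{abstract}

\section{Introduction}

The inequality of Heintze and Karcher \cite{HK} bounds the volume of a domain in terms of the mean curvature of its boundary. We fix notation before recalling the versions that concern us. In what follows $(\Om^n,g)$, $n\ge2$, is a compact connected Riemannian manifold with nonempty smooth boundary $M$. Its gradient, Hessian and Laplacian are written $\n$, $\n^2$ and $\Delta$, and the volume and area elements are $d\Om$ and $dA$. The outward unit normal is $\nu$, and $H=\frac1{n-1}\dv_M\nu$ is the normalized mean curvature.

Ros deduced the following from Reilly's formula \cite{Re1}.

\medskip
\noindent{\bf Theorem A.} (Ros \cite{Ros}) {\it If $\Ric\ge0$ and $H>0$, then $\int_M H^{-1}dA\ge n\operatorname{Vol}(\Om)$, with equality exactly for Euclidean balls.}
\medskip

In hyperbolic space the sharp inequality carries a weight. Brendle obtained it by a flow, as a special case of a result on warped products.

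\medskip
\noindent{\bf Theorem B.} (Brendle \cite{Br}) {\it Let $\Om\subset\HH^n$ have $H>0$, and let $V=\cosh\dist(p,\cdot)$. Then $\int_M VH^{-1}dA\ge n\int_\Om Vd\Om$, with equality exactly for geodesic balls.}
\medskip

Qiu and Xia extended Theorem B to variable curvature.

\medskip
\noindent{\bf Theorem C.} (Qiu-Xia \cite[Theorem 1.3]{QX}) {\it Suppose that $\Sect\ge-1$ and $H>0$. Let $r$ be the distance from a point $p\in\Om$ and let $V=\cosh r$. Then
\begin{equation}\label{hk}
\int_M\frac VH\,dA\ \ge\ \int_M V_\nu\,dA=\int_\Om\Delta V,
\end{equation}
with equality exactly when $\Om$ is a geodesic ball of constant curvature $-1$.}
\medskip

Theorem C rests on the Hessian comparison theorem for $r$, so on a manifold with boundary one has to say which distance is meant. We allow both natural choices:
\begin{itemize}
\item[(a)] $r$ is the distance in $\Om$, and each interior point is joined to $p$ by a shortest path avoiding $M\setminus\{p\}$;
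\item[(b)] $r$ is the distance in a complete manifold with $\Sect\ge-1$ that contains $\Om$, as in Theorem B.
\end{itemize}
A condition like (a) is implicit in \cite{QX} and explicit in \cite{KM}. It cannot simply be dropped: we show in Section 4 that \eqref{hk} may fail when shortest paths bend along $M$. In case (b), the equality statement refers to a ball on which $r$ is the hyperbolic distance, which is automatic in $\HH^n$. Because of the cut locus, $\Delta V$ is a measure, as the equality in \eqref{hk} requires, and $V_\nu$ is taken from inside $\Om$.

The proof in \cite{QX} first establishes a weighted Reilly formula for two arbitrary functions, by repeated integration by parts in $\Om$ and on $M$. It then estimates two interior terms, applies H\"older's inequality, and quotes an Obata type theorem. Kwong and Miao \cite{KM} rederived that formula and used it for a more general inequality. Li and Xia \cite{LX} generalized it further in order to treat sub-static manifolds. We know of no proof of Theorem C that avoids such a formula.

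\medskip

In this paper, we replace it by a pointwise computation of three lines. Let $f$ be the smooth solution of
\begin{equation}\label{dir}
\Delta f=nf\ \text{ in }\Om,\qquad f=1\ \text{ on }M.
\end{equation}
By the maximum principle, $0<f<1$ in the interior. Put $u=f_\nu$ and
\[
S=\big(|\n f|^2+(n-1)f^2\big)g-df\otimes df,
\]
\[
Q=|\n^2f-fg|^2+\Ric(\n f,\n f)+(n-1)|\n f|^2.
\]
Note that $S\ge(n-1)f^2g$ is positive definite.

\begin{theorem}\label{thm-id}
Let $V$ be a Lipschitz function on $\Om$ whose distributional Hessian is a finite measure, for instance $V\in C^2(\Om)$. Then
\begin{equation}\label{id}
(n-1)\int_M\big(V(2u-Hu^2)-V_\nu\big)dA=\int_\Om VQ\,d\Om+\int_\Om\la S,Vg-\n^2V\ra .
\end{equation}
\end{theorem}

Since $2u-Hu^2\le1/H$, the inequality can be read off from \eqref{id}. We obtain it in the following form, which contains Theorem C.

\begin{theorem}\label{thm-main}
Suppose that $\Ric\ge-(n-1)g$ and $H>0$. Let $V$ be a positive Lipschitz function with $\n^2V\le Vg$ in the interior of $\Om$, in the sense of distributions. Then \eqref{hk} holds. Equality occurs if and only if $\Om$ is isometric to a geodesic ball in $\HH^n$ and $\n^2V=Vg$.
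\end{theorem}

Our method is to regard $V$ as a test function. The divergence of $S$ is the gradient of a function $W$, and Bochner's formula gives $\Delta W\ge\tr S$. Neither fact involves $V$, and together they show that $V\n W-S(\n V)$ has nonnegative divergence.

Several ingredients are borrowed. The problem \eqref{dir} is the one chosen in \cite{QX}, and for smooth $V$ the identity \eqref{id} is equivalent to what their formula gives for this $f$. The contribution here is the direct route to it. The tensor $S-Wg$ is, up to sign, the classical stress-energy tensor of \eqref{dir}. The pairing of a subharmonic $P$-function with a Pohozaev identity goes back to Weinberger \cite{We}, and completing the square pointwise on $M$ appears in \cite{KM,MP}. The rigidity step is the usual Obata argument (cf.\ \cite{Re2}), which we give in full.

Section 2 contains the proof of Theorem \ref{thm-id}. Theorem \ref{thm-main} and Theorem C are deduced in Section 3. Section 4, on which the proofs do not depend, gives the example mentioned above.

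\section{A divergence identity}

We prove Theorem \ref{thm-id}. Indices denote covariant derivatives in an orthonormal frame and are summed when repeated. Let
\[
W=\tfrac12|\n f|^2+\tfrac{n-2}2f^2 .
\]
Since $\Delta f=nf$,
\begin{equation}\label{divS}
S_{ij,j}=2f_{ij}f_j+2(n-1)ff_i-f_{ij}f_j-nff_i=W_i .
\end{equation}
We have $|\n^2f|^2=|\n^2f-fg|^2+nf^2$ and $\tr S=(n-1)(|\n f|^2+nf^2)$, so Bochner's formula reads
\begin{equation}\label{boch}
\Delta W=|\n^2f|^2+n|\n f|^2+\Ric(\n f,\n f)+(n-2)(|\n f|^2+nf^2)=Q+\tr S .
\end{equation}
In the divergence of $X=V\n W-S(\n V)$, the terms containing $\n V$ cancel by \eqref{divS}. Hence
\begin{equation}\label{divX}
\dv X=V\Delta W-\la S,\n^2V\ra=VQ+\la S,Vg-\n^2V\ra .
\end{equation}

On $M$ we have $f=1$, so $\n f=u\nu$ and $n=\Delta f=f_{\nu\nu}+(n-1)Hu$. Therefore
\[
S(\nu)=(n-1)\nu,\qquad W_\nu=uf_{\nu\nu}+(n-2)u=(n-1)(2u-Hu^2).
\]
Thus the left side of \eqref{id} is the flux of $X$ through $M$, and \eqref{id} is the divergence theorem for $X$.

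No smoothness of $V$ was needed. The field $X$ is linear in $(V,\n V)$ with smooth coefficients, so \eqref{divX} holds as an identity of measures. By hypothesis $\n V$ and $X$ have bounded variation, and such fields satisfy the divergence theorem with their inner traces on $M$ \cite[Section 5.3]{EG}. \qed

\section{Heintze-Karcher type inequality}

We first prove Theorem \ref{thm-main}. The tensor $B=Vg-\n^2V$ is a nonnegative measure. It is finite: for cut-off functions $\eta_k\uparrow1$ with $\int_\Om|\n\eta_k|\,d\Om$ bounded, the integrals
\[
\int_\Om\eta_k\tr B=\int_\Om\big(nV\eta_k+\la\n V,\n\eta_k\ra\big)d\Om
\]
are bounded. So $\int_MV_\nu\,dA=\int_\Om\Delta V$, and Theorem \ref{thm-id} applies. As $2u-Hu^2=\big(1-(1-Hu)^2\big)/H$, it gives
\begin{equation}\label{def}
\int_M\Big(\frac VH-V_\nu\Big)dA=\int_M\frac VH(1-Hu)^2dA+\frac1{n-1}\Big(\int_\Om VQ\,d\Om+\int_\Om\la S,B\ra\Big).
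\end{equation}
Here $Q\ge|\n^2f-fg|^2$, $S>0$ and $B\ge0$. All three terms on the right are therefore nonnegative, which proves \eqref{hk}.

Suppose that equality holds. Then $B=0$ and $\n^2f=fg$. Let $o$ be a minimum point of $f$, which is interior, and put $\rho=\dist_\Om(o,\cdot)$ and $R=\dist_\Om(o,M)$. Along unit speed geodesics from $o$ we have $f''=f$ and $f'(0)=0$, so
\[
f=f(o)\cosh\rho\quad\text{on }\{\rho\le R\}.
\]
The sphere $\{\rho=R\}$ meets $M$. Hence $f=1$ on all of it, and it lies in $M$. By connectedness, $\Om=\{\rho\le R\}$. The displayed formula shows that $\rho$ is smooth away from $o$, so we have global polar coordinates with $g=d\rho^2+g_\rho$. In these, $\n^2f=fg$ becomes $\partial_\rho g_\rho=2\coth\rho\;g_\rho$. Since $\rho^{-2}g_\rho$ tends to the round metric $g_{\mathbb S^{n-1}}$ as $\rho\to0$, we get $g_\rho=\sinh^2\!\rho\;g_{\mathbb S^{n-1}}$. Thus $\Om$ is a hyperbolic ball.

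Conversely, on a hyperbolic ball of radius $R$ we have $f=\cosh\rho/\cosh R$, so $Q=0$ and $u=\tanh R=1/H$. If also $B=0$, the right side of \eqref{def} vanishes. This proves Theorem \ref{thm-main}. \qed

\medskip

For Theorem C we use the standard Hessian comparison theorem. It states that, in either setting (a) or (b), $\Sect\ge-1$ implies
\[
\n^2\cosh r\le(\cosh r)\,g
\]
at every interior point in the barrier sense, and hence in the sense of distributions; see \cite[Section 11.2]{Pe} and \cite[Section 2 and Appendix A]{MMU}. (The barrier at a point is built along a single minimizing geodesic, so completeness is not needed in case (a).) Also $\Ric\ge-(n-1)g$. Theorem \ref{thm-main} therefore yields \eqref{hk}, and shows that equality forces $\Om$ to be a hyperbolic ball. On such a ball, $\n^2V=Vg$ holds exactly when $V=\cosh t$ along the unit speed geodesics from $p$, that is, when $r$ is the hyperbolic distance. This proves Theorem C. \qed

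\section{The choice of the distance function}

We show that \eqref{hk} can fail for the length distance of $\Om$ if (a) is omitted. In cylindrical coordinates $(s,\theta,z)$ on $\RR^3$, take the flat solid torus $\Om=\{(s-1)^2+z^2\le\eps^2\}$, with $p$ on its core circle. Write a point of $M$ as $x=e+\eps\nu$, where $e$ is on the core circle and $\nu=\cos\alpha\,e+\sin\alpha\,e_3$. For small $\eps$ we have $H\ge1/(4\eps)$ and $r\le4$, and $M$ has area $4\pi^2\eps$. Hence $\int_MVH^{-1}dA=O(\eps^2)$.

We estimate $r_\nu(x)=\liminf_{t\downarrow0}\big(r(x)-r(x-t\nu)\big)/t$ from below. Take the last piece, of length $\sqrt t$, of a shortest path to $x$. Push it inward where necessary, so that its distance from $M$ is at least a linear function rising from $0$ to $t$. This adds length $O(t^{3/2})$, so $r_\nu\ge0$ on all of $M$.

Now let $|\alpha|\le\pi/6$. In $\{s>1\}$ the torus coincides with its convex hull, so a shortest path to $x$ ends with a straight segment from a point $y$ with $s(y)\le1$. Then
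\[
\la x-y,\nu\ra\ge(\cos\alpha+\eps)-(\cos\alpha+\eps|\sin\alpha|)\ge\eps/2 .
\]
A segment in $\Om$ has horizontal length at most $4\sqrt\eps$ and height at most $2\eps$, so $|x-y|\le5\sqrt\eps$. By the first variation of length, $r_\nu(x)\ge\sqrt\eps/10$. The part of the band $|\alpha|\le\pi/6$ on which $r\ge1$ has area comparable to $\eps$. Consequently $\int_MV_\nu\,dA\ge c\,\eps^{3/2}$ with $c>0$ independent of $\eps$, and \eqref{hk} fails for small $\eps$.

\begin{thebibliography}{99}

\bibitem{Br} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. 117 (2013), 247--269.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

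\bibitem{KM} K.-K. Kwong and P. Miao, \emph{A functional inequality on the boundary of static manifolds}, arXiv:1602.00194.

\bibitem{LX} J. Li and C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. 113 (2019), 493--518.

\bibitem{MP} R. Magnanini and G. Poggesi, \emph{On the stability for Alexandrov's Soap Bubble theorem}, arXiv:1610.07036.

\bibitem{MMU} C. Mantegazza, G. Mascellani and G. Uraltsev, \emph{On the distributional Hessian of the distance function}, Pacific J. Math. 270 (2014), 151--166; arXiv:1303.1421.

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 2nd ed., Graduate Texts in Mathematics 171, Springer, 2006.

\bibitem{QX} G. Qiu and C. Xia, \emph{A generalization of Reilly's formula and its applications to a new Heintze-Karcher type inequality}, Int. Math. Res. Not. (2015), no. 17, 7608--7619; arXiv:1405.4518.

\bibitem{Re1} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.

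\bibitem{Re2} R. C. Reilly, \emph{Geometric applications of the solvability of Neumann problems on a Riemannian manifold}, Arch. Rational Mech. Anal. 75 (1980), 23--29.

\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana 3 (1987), 447--453.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
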